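# Transport through a quantum dot at the gap edge of its superconducting leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the weak-tunneling current through a Coulomb-blockaded, multilevel quantum dot with superconducting leads at the voltages where the Golden Rule rates diverge. Starting from the BCS tunneling Hamiltonian, we prove that the stationary master equation survives there if the divergent rate is replaced by a quadratic polynomial in one scaling variable. Its coefficients are given by the other rates of the dot. The result holds for generic nondegenerate levels, at any temperature, and in a microwave field. It gives the exact limiting shape of the current peaks, thermal dips and photon-assisted spikes found numerically by Whan and Orlando [Phys. Rev. B **54**, R5255 (1996)]. The quadratic term is produced by Coulomb blockade and is absent for a single level. Just above a photon-assisted threshold, the rate falls as the sideband becomes stronger.

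---

A superconducting electrode is a very sharp energy filter, and Ralph, Black and Tinkham used it to resolve individual levels of an aluminum particle [1]. Whan and Orlando [2] described such a device by combining the master equation of sequential tunneling [3] with the BCS density of states. Their simulations showed a current peak for each level, thermal dips, and spikes induced by microwaves. Each of these features begins where a transition of the dot meets a gap edge. At that point the Golden Rule gives an infinite rate and a vertical jump in the current, and it is invalid however weak the tunneling is.

Later work went beyond the Golden Rule for one level. Levy Yeyati *et al.* replaced the interacting dot by a single effective level and obtained a rounded peak [4]. Kang treated one spin-degenerate level by truncating the equations of motion, and Cho *et al.* added an ac field [5]. Van Zanten *et al.* observed the rounding and identified its scale $(\Gamma^2\Delta)^{1/3}$, where $\Gamma$ is the normal-state tunnel rate and $\Delta$ the gap [6]. The bound state that a level splits off a singular band edge is also well known [7]. Master equations that retain the many-body states of the dot have remained at lowest order, with the divergence cut off by a lifetime put in by hand [8]. The rigorous weak-coupling limit of Davies requires finite rates, and the threshold theory of Jensen and Nenciu concerns the decay of one state [9]. We know of no controlled result at the gap edge for interacting levels.

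In this paper we obtain such a result. We state it, prove it, and then apply it to the three regimes of Ref. [2]. We do not assume a Fermi distribution inside the dot, and we introduce no broadening.

The dot has finitely many nondegenerate levels and the Hamiltonian $\sum_j\epsilon_jd_j^\dagger d_j+\frac12E_C(N-N_g)^2$. The leads $\beta=L,R$ are BCS superconductors with chemical potentials $\mu_\beta$. Initially they are in equilibrium at temperature $T\ge0$, and the dot is in any configuration. An RF voltage of amplitude $\alpha h\nu/e$ may be applied across each barrier. We set $\hbar=1$ and take all normal-state rates $\Gamma_{\beta j}$ proportional to $\lambda^2$, with $\lambda\to0$ and all other device parameters fixed.

We express the lead electrons through Bogoliubov quasiparticles, pass to the interaction picture of the dot and the voltages, and expand the RF phase in Bessel functions [10]. With no term dropped, the Hamiltonian is

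$$H(t)=H_{qp}+\sum_r\left[e^{-i\omega_rt}a^\dagger(v_r)A_r+\text{H.c.}\right].\tag{1}$$

Here $a^\dagger(\varphi)$ creates a quasiparticle with wave function $\varphi(E)$, $E>\Delta$, whose components label lead, spin and branch. A *process* $r$ specifies a lead $\beta$, a level $j$, an initial charge $N$, a photon number $p$, and whether an electron is added or removed. The operator $A_r$ is $d_j^\dagger$ or $d_j$ times the projector on charge $N$. The frequency $\omega_r$ is the energy delivered to the quasiparticle. For an addition it is $\mu_\beta-\epsilon_j-E_C(N+\frac12-N_g)+ph\nu$. The amplitudes obey

$$2\pi|v_r(E)|^2=\Gamma_{\beta j}J_p^2(\alpha)\frac{E}{\sqrt{E^2-\Delta^2}},\tag{2}$$

multiplied by a smooth band cutoff that equals one near $\Delta$. The BCS coherence factors make $(E-\Delta)^{1/4}v_r$ a smooth function of $\sqrt{E-\Delta}$. Also $\sum_r\|v_r\|=O(\lambda)$.

Let $f$ be the Fermi function, $f^+=1-f$ and $f^-=f$. The Golden Rule rates of the jumps $A_r$ and $A_r^\dagger$ are, respectively,

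$$W_r^\pm=2\pi|v_r(\omega_r)|^2f^\pm(\omega_r),\tag{3}$$

and they vanish for $\omega_r<\Delta$.

A *threshold* is a bias at which one process, $r=0$, has $\omega_0=\Delta$. We call the other processes *regular*. We assume that at the threshold no regular process has $\omega_r=\Delta$, and that processes in the same lead have distinct frequencies. Both conditions hold for generic parameters.

Let $c$ be the operator $d_j$ or $d_j^\dagger$ that appears in $A_0$, and let $n=c^\dagger c$. A configuration of the dot is a pair $(m,n)$, where $m$ lists the occupations of the other levels. We write $\Pi_m$ for the projector on $m$, and $\mathcal R$ for the set of $m$ whose charge allows process 0. Then $A_0=c\sum_{m\in\mathcal R}\Pi_m$.

For $m\in\mathcal R$ we define two kinds of regular rate:

- $\gamma_m$ is the sum of the rates for $(m,0)\to(m,1)$ and $(m,1)\to(m,0)$.
- $\Lambda_{mn}$ is the total rate at which $(m,n)$ is left by tunneling through another level.

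With $\beta,j,p$ those of process 0, we define $\Gamma_*$, $x$ and $y>0$ by

$$\Gamma_*=\tfrac12(\Gamma_{\beta j}^2\Delta)^{1/3}|J_p(\alpha)|^{4/3},\qquad x=\frac{\omega_0-\Delta}{\Gamma_*}=(2y)^{1/3}-(2y)^{-2/3}.\tag{4}$$

We also put $Z=1/(1+y)$ and $f_0=f(\Delta)$. Our main result is the following.

*Let $\lambda\to0$ while the bias approaches a threshold and $x$ tends to a finite limit. Then every limit point of the long-time averaged probabilities $P(m,n)$ is a stationary solution of the following master equation. Regular processes have the rates (3). For $m\in\mathcal R$, process 0 takes $(m,1)$ to $(m,0)$ at the rate $(1-f_0)w_m$ and back at the rate $f_0w_m$, where*

$$w_m=(\gamma_m+\Lambda_{m0}+\Lambda_{m1})\,y+\left[f_0\Lambda_{m1}+(1-f_0)\Lambda_{m0}\right]y^2.\tag{5}$$

*The dc current equals that of this master equation up to $o(\lambda^2)$. If $x\to-\infty$, the same holds with $w_m=0$. If $x\to+\infty$, it holds with $w_m=\infty$, meaning that $(1-f_0)P(m,1)=f_0P(m,0)$ and the two balance equations are replaced by their sum.*

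When the stationary solution is unique, this fixes the limiting current. The cases $x\to\mp\infty$ are the two sides of the Golden Rule jump, so no intermediate regime is left out. The long-time average is taken before the limit $\lambda\to0$.

The proof rests on the ordering $\lambda^2\ll\Gamma_*\propto\lambda^{4/3}\ll\lambda$. In a frame where the quasiparticles rotate at $\omega_0$, we have $H=H_*+V(t)$, with

$$H_*=K+a^\dagger(v_0)A_0+A_0^\dagger a(v_0),\qquad V=\sum_{r\ne0}e^{-i\Omega_rt}a^\dagger(v_r)A_r+\text{H.c.}\tag{6}$$

Here $K$ is the second quantization of $\xi=E-\omega_0$, and $\Omega_r=\omega_r-\omega_0$. The frequencies form finitely many arithmetic progressions with the same step. Hence the $\Omega_r$ with $r\neq0$, and their differences within a lead, stay bounded away from zero.

We write $\langle X\rangle_t$ for an expectation value and $\langle\!\langle X\rangle\!\rangle$ for its long-time average. Any generalized limit may be used for this average, so its existence need not be assumed. The time derivative of a bounded operator averages to zero.

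We call an operator *slow* if it is a polynomial, of bounded degree and with bounded coefficients, in the dot operators and in fields $a(\psi)$, $a^\dagger(\psi)$ with $\|\psi\|\le1$ and $\|\xi\psi\|=O(\lambda)$. A slow $Y$ has $\|[H,Y]\|=O(\lambda)$, so integration by parts gives

$$\langle\!\langle e^{i\Omega t}Y\rangle\!\rangle=O(\lambda/|\Omega|).\tag{7}$$

We call a wave function *fixed* if it converges in norm as $\lambda\to0$. The functions $\psi$ above concentrate at $\xi=0$, so their overlap with a fixed function is $o(1)$. The commutator of a fixed field with an even slow operator, or its anticommutator with an odd one, is therefore $o(1)$ times slow operators. All error estimates below depend on a slow operator only through the bounds in its definition.

Our first step is to show that incoming quasiparticles remain thermal at all times. Define

$$M(\varphi)=\sum_r\int_0^\infty|\langle v_r|e^{i\xi s}\varphi\rangle|\,ds.$$

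For every bounded $Y$ and every $t\ge0$,

$$\left|\langle a^\dagger(\varphi)Y\rangle_t-\langle\{a^\dagger(f\varphi),Y\}\rangle_t\right|\le\|Y\|\,[M(\varphi)+2M(f\varphi)].\tag{8}$$

At $t=0$ the left side vanishes for all $\varphi$ and $Y$, by the detailed-balance (KMS) identity of the Fermi gas. At time $t$, the integrated Heisenberg equation shows that $a^\dagger(\varphi)$ has evolved into $a^\dagger(e^{i\xi t}\varphi)$ plus an operator of norm at most $M(\varphi)$. Applying the initial identity to $e^{i\xi t}\varphi$ and the evolved $Y$ gives Eq. (8).

If $\varphi$ is smooth, independent of $\lambda$, and compactly supported in $E>\Delta$, then $M(\varphi)$ and $M(f\varphi)$ are $O(\lambda)$. Such functions are dense. Hence, for any fixed $\varphi$, any $\|\psi\|\le1$, slow even $Y$ and slow odd $Y'$,

$$\begin{aligned}\langle a^\dagger(\varphi)a(\psi)Y\rangle_t&=\langle\psi|f\varphi\rangle\langle Y\rangle_t+o(1),\\ \langle a^\dagger(\varphi)a^\dagger(\psi)Y\rangle_t&=o(1),\qquad\langle a^\dagger(\varphi)Y'\rangle_t=o(1),\end{aligned}\tag{9}$$

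uniformly in $t$.

The second step treats the regular processes, by a version of the perturbed test function method [11]. We claim that for $r\ne0$ and slow odd $Y$,

$$\langle\!\langle e^{-i\Omega_rt}a^\dagger(v_r)Y\rangle\!\rangle=-\sigma_r^+\langle\!\langle A_r^\dagger Y\rangle\!\rangle+\sigma_r^-\langle\!\langle YA_r^\dagger\rangle\!\rangle+o(\lambda^2),\tag{10}$$

where

$$\sigma_r^\pm=\int\frac{|v_r|^2f^\pm\,dE}{E-\omega_r+i0},\qquad\operatorname{Im}\sigma_r^\pm=-\tfrac12W_r^\pm.$$

Put $u=v_r/\lambda$. Choose a smooth bump function $\theta(E)$ that equals one near $\omega_r$ and vanishes near $\Delta$, with $\theta=0$ if $\omega_r$ is outside the band. For $S>0$ the function

$$\varphi=\frac{(1-\theta)u}{E-\omega_r}-i\int_0^Se^{i(E-\omega_r)s}\theta u\,ds$$

is fixed. It satisfies $(E-\omega_r)\varphi=u-u_S$, where $u_S=e^{i(E-\omega_r)S}\theta u$. Averaging the time derivative of $e^{-i\Omega_rt}a^\dagger(\varphi)Y$ gives the exact identity

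$$\begin{aligned}\langle\!\langle e^{-i\Omega_rt}a^\dagger(u)Y\rangle\!\rangle={}&\langle\!\langle e^{-i\Omega_rt}a^\dagger(u_S)Y\rangle\!\rangle-\sum_{r'}\langle v_{r'}|\varphi\rangle\langle\!\langle e^{i(\Omega_{r'}-\Omega_r)t}A_{r'}^\dagger Y\rangle\!\rangle\\&-\langle\!\langle e^{-i\Omega_rt}a^\dagger(\varphi)[H,Y]\rangle\!\rangle.\end{aligned}\tag{11}$$

We take its three terms in turn.

For the first we use Eq. (8). The anticommutator contributes $o(\lambda)$ by Eq. (7). The quantities $M(u_S)$ and $M(fu_S)$ are $\lambda$ times tails of convergent integrals, which vanish as $S\to\infty$.

In the second, terms from the other lead have zero overlap. Terms with $r'\ne r$ from the same lead are $O(\lambda^2)$ by Eq. (7). Only $r'=r$ remains.

In the third, we move the new field in $[H,Y]$ to the left. Apart from $O(\lambda)$ times slow odd operators, this leaves fields of norm $O(\lambda)$ multiplying slow even operators, so Eq. (9) applies. The contributions of $H_*$ carry no phase. Those of $V$ that contain an annihilation operator are $-e^{i\Omega_{r'}t}a(v_{r'})\{A_{r'}^\dagger,Y\}$. By Eq. (7), again only $r'=r$ remains, and the term equals $\langle v_r|f\varphi\rangle\langle\!\langle\{A_r^\dagger,Y\}\rangle\!\rangle+o(\lambda)$.

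We multiply by $\lambda$, and let $\lambda\to0$ and then $S\to\infty$. Since $\lambda\langle v_r|f^\pm\varphi\rangle$ tends to $\sigma_r^\pm$, this proves Eq. (10). The errors carry the factor $|J_p|$ and can be summed over $r$.

Taking $Y=A_r$ shows that the flux of a regular process has its Golden Rule value,

$$2\operatorname{Im}\langle\!\langle e^{-i\Omega_rt}a^\dagger(v_r)A_r\rangle\!\rangle=W_r^+\langle\!\langle A_r^\dagger A_r\rangle\!\rangle-W_r^-\langle\!\langle A_rA_r^\dagger\rangle\!\rangle+o(\lambda^2).$$

Next let $X$ be slow and even, and average its time derivative. We have

$$[a^\dagger(v_r)A_r,X]=a^\dagger(v_r)[A_r,X]+[a^\dagger(v_r),X]A_r.$$

The last term is $o(\lambda)$ times a slow operator and comes with an oscillating phase, so it contributes $o(\lambda^2)$. Equation (10) with $Y=[A_r,X]$ then yields

$$\langle\!\langle i[H_*,X]\rangle\!\rangle+\langle\!\langle\mathcal LX\rangle\!\rangle=o(\lambda^2),\tag{12}$$

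$$\mathcal LX=i[H_{LS},X]+\sum_{r\ne0}\left(W_r^+\mathcal D[A_r]X+W_r^-\mathcal D[A_r^\dagger]X\right).$$

Here $\mathcal D[A]X=A^\dagger XA-\frac12\{A^\dagger A,X\}$. The level shift $H_{LS}=O(\lambda^2)$ is a function of the dot occupations.

The third step determines the state at the gap edge. We first take $x$ finite. The Hamiltonian $H_*$ conserves $m$. For $m\in\mathcal R$ it is quadratic, and its one-particle Hamiltonian $h_*$ is the Friedrichs model [12] of a level at $\xi=0$ coupled by $v_0$ to the continuum. Near the edge, Eq. (2) gives the self-energy

$$\Sigma(z)=\int\frac{|v_0|^2\,d\xi}{z-\xi}=-\frac{\Gamma_*^{3/2}}{\sqrt{-z-x\Gamma_*}}+O(\lambda^2).$$

There is one bound state below the edge, at $z=\Sigma(z)$. Writing $z=-(x+\kappa^2)\Gamma_*$, we find $\kappa^3+x\kappa=1$ in the limit. The lead part of this state is $v_0/(z-\xi)$. Its squared norm is $-\Sigma'(z)\to1/(2\kappa^3)$, which is the $y$ of Eq. (4).

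Let $b$ annihilate the normalized lead part. It is slow, because $\xi v_0/(z-\xi)=-v_0+zv_0/(z-\xi)$ and $z=O(\Gamma_*)$. The bound mode and its orthogonal partner are

$$B=\sqrt Z\,c+\sqrt{1-Z}\,b,\qquad C=\sqrt{1-Z}\,c-\sqrt Z\,b.\tag{13}$$

At finite $\lambda$ we use the exact weight $Z$, so that $\Pi_mn_B=\Pi_mB^\dagger B$ commutes with $H_*$.

We claim that $C$ is thermal and uncorrelated with $B$. Precisely, for $m\in\mathcal R$ and $Y=B$, $C$ or $Cn_B$,

$$\langle\!\langle\Pi_mC^\dagger Y\rangle\!\rangle=f_0\langle\!\langle\Pi_m\{C^\dagger,Y\}\rangle\!\rangle+o(1).\tag{14}$$

For $m\notin\mathcal R$ the same holds with $B,C$ replaced by $c,b$.

To prove this, let $X=\Pi_mC^\dagger Y$ and $X_s=e^{iH_*s}Xe^{-iH_*s}$. Evolution with $h_*$ preserves $\|h_*\psi\|$, and $\|h_*-\xi\|=O(\lambda)$. Thus $X_s$ is slow uniformly in $s$, and Eq. (12) gives $d\langle\!\langle X_s\rangle\!\rangle/ds=O(\lambda^2)$. At $s=\tau/\Gamma_*$ we may therefore replace $X$ by $X_s$, with an error $O(\tau\lambda^{2/3})$.

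We now show that $C_s$ is an incoming wave. The wave operator $U=\lim_{s\to\infty}e^{-ih_*s}e^{i\xi s}$ is an isometry. It obeys $e^{ih_*s}U=Ue^{i\xi s}$ and Cook's bound $\|U\varphi-\varphi\|\le M(\varphi)$ [12]. Identifying modes with their wave functions, the Lippmann–Schwinger equation gives

$$U^\dagger C=\frac{(1-Z)^{-1/2}\,v_0}{\xi-\Sigma(\xi-i0)}.$$

In the variable $\eta=(E-\Delta)/\Gamma_*$, the amplitude of this function along $v_0/|v_0|$ tends pointwise to

$$\frac{\eta^{-1/4}}{\sqrt{\pi(1-Z)}\,(\eta-x-i\eta^{-1/2})}.$$

The limit has norm one, by the spectral sum rule for the Green's function $[\zeta-x+(-\zeta)^{-1/2}]^{-1}$, whose pole has weight $Z$. Since $\|U^\dagger C\|\le1$, the convergence is in norm, and $\|C-UU^\dagger C\|\to0$.

Given $\varepsilon>0$, we can thus choose a smooth $\chi$, compactly supported in $\eta>0$, such that for small $\lambda$

$$\|C-U\varphi\|<\varepsilon,\qquad\varphi=\Gamma_*^{-1/2}\chi(\eta)\,v_0/|v_0|.$$

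The overlap $\langle v_r|e^{i\xi s}\varphi\rangle$ is $\lambda\Gamma_*^{1/4}\propto\Gamma_*$ times the Fourier transform, at $\Gamma_*s$, of a uniformly smooth function of $\eta$. Two integrations by parts bound it by a constant times $\Gamma_*/(\Gamma_*s)^2$, with constants summable over $r$. Hence $\varphi'=e^{i\xi\tau/\Gamma_*}\varphi$ has $M(\varphi')$ and $M(f\varphi')$ of order $1/\tau$. It follows that

$$C_s^\dagger=a^\dagger(\varphi')+O(\varepsilon)+O(1/\tau).$$

We apply Eq. (8) to $\varphi'$, use $f\varphi'=f_0\varphi'+o(1)$, and replace $a^\dagger(\varphi')$ by $C_s^\dagger$ again. The anticommutator $\{C^\dagger,Y\}$ is $0$, $1$ or $n_B$, and so is conserved. Letting $\lambda\to0$, $\tau\to\infty$ and $\varepsilon\to0$, in that order, proves Eq. (14). For $m\notin\mathcal R$ the proof is the same with $U=1$, since the scaled wave function of $b$ converges in norm to a multiple of $\eta^{-1/4}/(\eta+\kappa^2)$.

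The last step is algebraic. Fix $m\in\mathcal R$, and put $q=\langle\!\langle\Pi_m(n_B-f_0)\rangle\!\rangle$ and $n_b=b^\dagger b$. Equations (13) and (14), with the identity $nn_b=n_BC^\dagger C$, give in the limit

$$\begin{aligned}(1-f_0)P(m,1)-f_0P(m,0)&=Zq,\\ \langle\!\langle\Pi_mc^\dagger b\rangle\!\rangle&=\sqrt{Z(1-Z)}\,q,\\ \langle\!\langle\Pi_mn(n_b-f_0)\rangle\!\rangle&=f_0(1-Z)q,\\ \langle\!\langle\Pi_m(1-n)(n_b-f_0)\rangle\!\rangle&=(1-f_0)(1-Z)q.\end{aligned}\tag{15}$$

Let $\Phi_m$ be the net inflow into $(m,1)$ through regular processes. Equation (12) with $X=\Pi_m$ shows that the net regular inflow into $(m,0)$ is $-\Phi_m$. We now apply Eq. (12) to the conserved operator

$$\Pi_m(n_B-f_0)=\Pi_m\left[Z(n-f_0)+(1-Z)(n_b-f_0)+\sqrt{Z(1-Z)}\,(c^\dagger b+b^\dagger c)\right].$$

On its first term $\mathcal L$ acts as the classical master equation, and gives $Z\Phi_m$.

Its second term is unaffected by jumps of the resonant level. A jump of another level into $m$ starts outside $\mathcal R$, because it changes the charge of the other levels. There $n_b$ averages to $f_0$ for either value of $n$, so such jumps contribute nothing. Jumps out of $m$ give $-(1-Z)^2q\,[f_0\Lambda_{m1}+(1-f_0)\Lambda_{m0}]$.

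Its third term changes the charge of the dot. Every $A_r$ contains a charge projector, so $A_r^\dagger XA_r$ and $A_rXA_r^\dagger$ vanish for this term. It is therefore damped at the rate $\frac12(\gamma_m+\Lambda_{m0}+\Lambda_{m1})$, which gives $-Z(1-Z)q\,(\gamma_m+\Lambda_{m0}+\Lambda_{m1})$. The level shift produces only $c^\dagger b-b^\dagger c$, which averages to zero by Eq. (15).

The three contributions sum to $o(\lambda^2)$. Dividing by $Z$ and using $y=(1-Z)/Z$, we obtain

$$\Phi_m=w_m\left[(1-f_0)P(m,1)-f_0P(m,0)\right]+o(\lambda^2),\tag{16}$$

with $w_m$ given by Eq. (5). This is the balance equation for both $(m,1)$ and $(m,0)$. For $m\notin\mathcal R$, the projector on $(m,n)$ commutes with $H_*$, and Eq. (12) is the ordinary balance equation. The dc current is the same in both leads, so we may evaluate it in the lead that does not contain process 0. There all fluxes have their Golden Rule form. This proves the result for finite $x$.

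If $x\to-\infty$, then $z<0<\xi$. The function $v_0/(z-\xi)$ then has squared norm $O(|x|^{-3/2})$, and its product with $\xi$ has norm at most $\|v_0\|$. Hence $n_B$ is slow and tends to $n$ in norm, and Eq. (12) gives $\Phi_m=o(\lambda^2)$.

If $x\to+\infty$, we repeat the third step with $C=Y=c$, and with $\Gamma_*$ replaced by $W=2\pi|v_0(\omega_0)|^2$. This rate satisfies $\lambda^2\ll W\ll\omega_0-\Delta$. In the variable $\eta=\xi/W$, the amplitude of $U^\dagger c$ tends to the normalized function $(2\pi)^{-1/2}/(\eta-i/2)$. The $v_r$ vary only on the larger scale $\omega_0-\Delta$, so smooth packets in $\eta$ obey the same overlap bound. We obtain $\langle\!\langle\Pi_m(n-f_0)\rangle\!\rangle\to0$, which completes the proof.

The two terms of Eq. (5) have different origins. Every regular jump measures the charge of the dot and so disturbs the bound state, which produces the linear term. A jump through another level also shifts the transition by $E_C$. This switches off the resonance and releases the part of the bound state that lies in the lead, which produces the quadratic term.

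We now turn to the peaks at $T=0$ without radiation. Suppose first that the dot holds at most one extra electron and that only this electron can leave. The levels already conducting have entry rates $G_j$ and exit rates $D_j$. A further level, with exit rate $\gamma$, reaches the gap edge of the source. Put $G=\sum_jG_j$ and $\rho=\sum_jG_j/D_j$. Then $w=(\gamma+G)y$, and

$$\frac Ie=\frac{G+w}{1+\rho+w/\gamma}=\frac{G+(1-Z)\gamma}{1+Z\rho+(1-Z)G/\gamma}.\tag{17}$$

The current passes from $eG/(1+\rho)$ to $e\gamma$ over a range of order $\Gamma_*$. For $G=0$, Eq. (17) reduces to $I=e\gamma(1-Z)$, the weak-coupling limit of the single-level formula of Ref. [4].

At the first step in Fig. 1 of Ref. [2], the level scheme is different, because one occupied level below the resonant one can also empty into the drain. Let it do so at the rate $D$, and be refilled at the rate $G$. The master equation has three recurrent states and gives

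$$\frac Ie=\frac{\gamma+D}{1+D/G+\gamma/w},\qquad w=(\gamma+D)y+Dy^2.\tag{18}$$

Below threshold, $y\simeq\frac12|x|^{-3/2}$ and the current has a cotunneling tail. Above threshold, $y\simeq\frac12x^3$. The current in Eq. (18) then approaches its peak value as $x^{-6}$, whereas that of a single level does so as $x^{-3}$. No choice of effective single-level parameters reproduces this shape.

At the nominal threshold, $y=\frac12$. A single level there carries $1/3$ of its peak current, while Eq. (18) with $G=D=\gamma$ gives $5/7$. A Golden Rule with a broadening that vanishes as $\lambda\to0$ predicts the full peak current in both cases.

At higher temperatures a level conducts on both sides of the gap, and the current dips while the level crosses it [2]. Our result describes both walls of the dip, with $c=d_j$ at the upper edge and $c=d_j^\dagger$ at the lower one. For a single level, $w=\gamma y$, and the master equation gives

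$$I=ZI_-+(1-Z)I_+,\tag{19}$$

where $I_\mp$ are the Golden Rule currents at $x\to\mp\infty$. The midpoint $y=1$ lies at $x=2^{-2/3}$. The distance between the midpoints of the two walls therefore exceeds $2\Delta$ by $2^{1/3}\Gamma_*$ in energy.

With several levels, the walls also depend on temperature through the term $f_0\Lambda_{m1}y^2$. Thermal quasiparticles thus switch on the quadratic term even in the situation of Eq. (17), where it is absent at $T=0$.

Under microwave radiation, the Tien–Gordon rule [10] multiplies each rate by $J_p^2(\alpha)$. For the resonant sideband this rule fails, since the power enters only through $\Gamma_*\propto|J_p|^{4/3}$. Far below the sideband threshold, $y\propto J_p^2$, and the usual dependence is recovered. At threshold, $y=\frac12$ at every power. Above threshold, a stronger sideband lowers $x$. At given regular rates it therefore *lowers* $w_m$, the opposite of the Tien–Gordon prediction.

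This suggests a way to read out the detector proposed in Ref. [2]. Equation (19) also holds for a single irradiated level. Each photon-assisted step then passes through one third of its height at its nominal position, whatever the power, and these points measure the frequency. The midpoint of the step is displaced by $2^{-2/3}\Gamma_*$, which measures $|J_p(\alpha)|$.

In summary, we have proved from the microscopic Hamiltonian that the stationary current of a weakly coupled, interacting, multilevel dot obeys a master equation even at the BCS singularities. The divergent rate is replaced by Eq. (5), which has no adjustable parameter and holds at any temperature and under radiation.

The result is asymptotic. Its small parameter, $\Gamma/\Gamma_*\sim(\Gamma/\Delta)^{1/3}$, decreases slowly, and we have not bounded the rate of convergence. We have assumed a clean gap edge and no energy relaxation inside the dot. We have also excluded coincident resonances, such as those of a drive exactly commensurate with the level spacing. A spin-degenerate resonant level is not covered either, because its edge Hamiltonian is not quadratic. Its exact line shape remains open.

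---

[1] D. C. Ralph, C. T. Black, and M. Tinkham, Phys. Rev. Lett. **74**, 3241 (1995).

[2] C. B. Whan and T. P. Orlando, Phys. Rev. B **54**, R5255 (1996); cond-mat/9607095.

[3] D. V. Averin, A. N. Korotkov, and K. K. Likharev, Phys. Rev. B **44**, 6199 (1991); C. W. J. Beenakker, *ibid.* **44**, 1646 (1991).

[4] A. Levy Yeyati, J. C. Cuevas, A. López-Dávalos, and A. Martín-Rodero, Phys. Rev. B **55**, R6137 (1997).

[5] K. Kang, Phys. Rev. B **57**, 11891 (1998); S. Y. Cho, K. Kang, and C.-M. Ryu, *ibid.* **60**, 16874 (1999).

[6] D. M. T. van Zanten, F. Balestro, H. Courtois, and C. B. Winkelmann, Phys. Rev. B **92**, 184501 (2015); D. M. T. van Zanten *et al.*, Phys. Rev. Lett. **116**, 166801 (2016). The supplement of the latter takes tunnel rates from the pole of a single-level Green's function.

[7] S. John and J. Wang, Phys. Rev. Lett. **64**, 2418 (1990); D. M. Basko, *ibid.* **118**, 016805 (2017); É. Jussiau, M. Hasegawa, and R. S. Whitney, Phys. Rev. B **100**, 115411 (2019).

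[8] S. Pfaller, A. Donarini, and M. Grifoni, Phys. Rev. B **87**, 155439 (2013). For sequential tunneling under an ac drive, see also J. Siegl, J. Picó-Cortés, and M. Grifoni, *ibid.* **107**, 115405 (2023).

[9] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974); A. Jensen and G. Nenciu, *ibid.* **261**, 693 (2006).

[10] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[11] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973). Only the idea of the method is used here. Equation (8) is in the spirit of the pull-through formulas of quantum field theory.

[12] K. O. Friedrichs, Commun. Pure Appl. Math. **1**, 361 (1948). For wave operators and Cook's method, see M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. III (Academic, New York, 1979).
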